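\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}

\title{Local Lipschitz bounds for singular elliptic equations involving the one-Laplacian via the weak maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tsubouchi's local Lipschitz estimate for equations in which the one-Laplacian is added to an operator of $p$-Laplace type. The proof covers all $1<p<\infty$, all dimensions $n\ge2$ and all data in $L^q$ with $q>n$ at once. Near a point where a weighted gradient is almost maximal, we subtract a paraboloid from one directional derivative and apply Stampacchia's weak maximum principle. This replaces the iterations of Moser and De Giorgi. The same principle gives the qualitative Lipschitz bound for the approximate solutions, so no theorem of elliptic regularity is quoted.
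\end{abstract}

\section{Introduction and main theorem}\label{S:intro}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, and
\[
2\le n<q\le\infty,\qquad 1<p<\infty,\qquad 0<\beta<\infty,\qquad f\in L^q(\Omega).
\]
We are concerned with interior gradient bounds for the equation
\begin{equation}\label{model}
-\beta\divx(\nabla u/|\nabla u|)-\divx\left(|\nabla u|^{p-2}\nabla u\right)\ni f\quad\text{in }\Omega,
\end{equation}
and for its generalization
\begin{equation}\label{general}
-\beta\divx(\nabla u/|\nabla u|)-\divx\nabla_zE_p(\nabla u)\ni f\quad\text{in }\Omega,
\end{equation}
in which a convex function $E_p$ of $p$-growth takes the place of $|z|^p/p$.

\subsection{The model equation and the result}

Equation \eqref{model} is the Euler--Lagrange equation of
\[
\int_\Omega\left(\beta|\nabla u|+\frac1p|\nabla u|^p-fu\right)dx.
\]
The ratio between the largest and smallest eigenvalues of the Hessian of $\beta|z|+|z|^p/p$ is comparable to $1+\beta|z|^{1-p}$. Uniform ellipticity is therefore lost near the facet $\{\nabla u=0\}$. Tsubouchi \cite[Theorem 1]{T} proved that the gradient is nevertheless locally bounded.

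\begin{theorem}\label{T:model}
Every weak solution $u$ of \eqref{model} satisfies
\[
\|\nabla u\|_{L^\infty(B_{\theta R})}\le C(n,p,q,\beta,\theta)\left(1+\|f\|_{L^q(B_R)}^{1/(p-1)}+R^{-n/p}\|\nabla u\|_{L^p(B_R)}\right)
\]
whenever $B_{\theta R}\subset B_R\subset\Omega$ are concentric balls with $0<R\le1$ and $0<\theta<1$.
\end{theorem}

Our contribution is a simpler proof of this theorem and of its extension to \eqref{general}.

\subsection{Strategy of the proof}\label{S:strategy}

Let $v$ solve a regularized equation in the unit ball. We pick a point $x_0$ at which $(1-|x|)^{n/p}|\nabla v(x)|$ is almost maximal, and write $\nabla v(x_0)=me$ with $m\ge 0$ and $|e|=1$. Then $|\nabla v|\le Lm$ in $B_r(x_0)$, where $r=(1-|x_0|)/2$ and $L=L(n,p)$. In this ball we consider the single function
\[
w=\left(\partial_ev-\frac m2-Lm\,\frac{|x-x_0|^2}{r^2}\right)_+ .
\]
It has two useful properties.
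\begin{itemize}
\item On $\{w>0\}$ we have $m/2\le|\nabla v|\le Lm$. If $m\ge2$, the linear equation for $\partial_ev$ is uniformly elliptic on this set, so neither the facet nor the weight $|\nabla v|^{p-2}$ causes any difficulty.
\item The paraboloid makes $w$ vanish near $\partial B_r(x_0)$. Hence $(w-k)_+$ is a test function for every $k\ge0$, with no cutoff factor.
\end{itemize}
The weak maximum principle now bounds $\sup w$ in terms of the datum and of $|\{w>0\}|$, and Chebyshev's inequality bounds this measure. Since $w(x_0)=m/2$, the gradient estimate follows.

To return to $u$, we regularize the integrand, the datum and the boundary values together and take one weak limit.

\subsection{The general theorem}

As in \cite{T}, let $E_p\in C^1(\R^n)$ be strictly convex. We suppose that there are functions $E_p^\epsilon\in C^\infty(\R^n)$, $0<\epsilon\le1$, and constants $0<c_1\le c_2$ such that, for all $z\in\R^n$ and $0<\epsilon\le1$,
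\begin{gather}
c_1|z|^p\le E_p(z)\le c_2|z|^p,\label{H1}\\
c_1\left(\epsilon^2+|z|^2\right)^{p/2-1}I\le\nabla_z^2E_p^\epsilon(z)\le c_2\left(\epsilon^2+|z|^2\right)^{p/2-1}I,\label{H2}\\
E_p(z)\le E_p^\epsilon(z),\qquad \lim_{\epsilon\to0}E_p^\epsilon(z)=E_p(z).\label{H3}
\end{gather}
Here \eqref{H2} is an inequality between symmetric matrices. The convergence of $\nabla_zE_p^\epsilon$, which is also assumed in \cite{T}, will not be used.

\begin{theorem}\label{T:main}
Assume \eqref{H1}--\eqref{H3}, and let $u$ be a weak solution of \eqref{general}. Then, for every ball $B_R\subset\Omega$ and every $0<\theta<1$,
\begin{equation}\label{main}
\|\nabla u\|_{L^\infty(B_{\theta R})}\le\frac{C}{(1-\theta)^{n/p}}\left(1+\left(R^{1-n/q}\|f\|_{L^q(B_R)}\right)^{\frac1{p-1}}+R^{-n/p}\|\nabla u\|_{L^p(B_R)}\right),
\end{equation}
where $C=C(n,p,q,\beta,c_1,c_2)$.
\end{theorem}

Since $R^{1-n/q}\le1$ for $R\le1$, this contains the main result \cite[Theorem 2]{T}. Theorem \ref{T:model} is the case $E_p(z)=|z|^p/p$, $E_p^\epsilon(z)=(\epsilon^2+|z|^2)^{p/2}/p$.

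\subsection{Overview of earlier work}

Gradient bounds for \eqref{model} were studied by Kr\"ugel \cite{K} for constant $f$, and by Xu \cite{X} for bounded data in the plane. Theorem \ref{T:main} is due to Tsubouchi \cite{T}, apart from the explicit powers of $R$ and $1-\theta$. His proof starts from the smoothness of the regularized solutions, quoted from \cite{LU}. It builds an auxiliary function from truncations of all the partial derivatives, compares it with the gradient, and derives weighted Caccioppoli inequalities. These are iterated by the method of Moser or of De Giorgi, with a modification for $n=2$. Two successive limits follow, which rely on strong convergence of minimizers, a construction of the subgradient field and a stability estimate in $f$. None of these steps is needed below. We do keep from \cite{T} the smoothing of $|z|$ and the idea of testing the differentiated equation only away from the facet. The latter idea also appears in \cite{FFM,K,X}.

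Beck and Mingione \cite{BM} obtained Lipschitz bounds for a much wider class of functionals, which covers \eqref{model}. For $n\ge3$ they allow data in the Lorentz space $L(n,1)$. Their method, refined by Bella and Sch\"affner \cite{BS}, combines a Caccioppoli inequality for a function of $|\nabla u|$, a nonlinear De Giorgi iteration on shrinking balls, and a further iteration that absorbs the supremum of the gradient. In our argument the choice of $x_0$ does the absorbing, and the paraboloid keeps the ball fixed. What remains of the truncation method is the integration of one differential inequality. For the finer question of continuity of the gradient, see \cite{T2}.

Each of our tools is classical. Lemma \ref{L:max} is Stampacchia's weak maximum principle \cite{S65}, and its proof follows \cite[Chapter 2, Section 5]{LU}. Maximizing a gradient weighted by the distance to the boundary is familiar from harmonic maps \cite{Sch}. Truncations of a single derivative are used in the study of gradient continuity \cite{CF,DB}, and subtracting a paraboloid is the usual way to localize equations in nondivergence form. Lemma \ref{L:reg} is an elementary case of the method of barriers and translations \cite{BB,S63}. Adding a quadratic term and smoothing the boundary values in order to apply that method is also known; see \cite{AT,EPT}. What we have not seen elsewhere is the combination described in Section \ref{S:strategy}.

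\subsection{Plan of the paper}

Section \ref{S:weak} recalls the notion of weak solution. In Section \ref{S:approx} we introduce the regularized problems, state the a priori estimate (Proposition \ref{P:apriori}) and deduce Theorem \ref{T:main}. Section \ref{S:apriori} proves the maximum principle and then the a priori estimate. The Appendix proves the qualitative regularity of the approximate solutions.

We write $B$ for the open unit ball centered at the origin, $\langle\,\cdot\mid\cdot\,\rangle$ for the inner product of $\R^n$, and $|S|$ for the Lebesgue measure of $S$. Unless indicated otherwise, $C$ depends only on $n,p,q,\beta,c_1,c_2$.

\section{Weak solutions and their minimizing property}\label{S:weak}

We use the definition of \cite{T}.

\begin{definition}
A function $u\in W^{1,p}(\Omega)$ is a weak solution of \eqref{general} if there is $Z\in L^\infty(\Omega,\R^n)$, with $|Z|\le1$ a.e.\ and $Z=\nabla u/|\nabla u|$ a.e.\ on $\{\nabla u\ne0\}$, such that
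\begin{equation}\label{weak}
\int_\Omega\langle\beta Z+\nabla_zE_p(\nabla u)\mid\nabla\phi\rangle\,dx=\int_\Omega f\phi\,dx\quad\text{for all }\phi\in W_0^{1,p}(\Omega).
\end{equation}
\end{definition}

Put $E(z)\coloneqq\beta|z|+E_p(z)$. This function is strictly convex, and
\begin{equation}\label{growth}
c_1|z|^p\le E(z)\le C(1+|z|^p).
\end{equation}
Consequently $v\mapsto\int_BE(\nabla v)\,dx$ is continuous and convex on $W^{1,p}(B)$, and hence weakly lower semicontinuous.

\begin{lemma}\label{L:min}
If $B\subset\Omega$, a weak solution $u$ of \eqref{general} is the unique minimizer of
\[
F(v)\coloneqq\int_B\left(E(\nabla v)-fv\right)dx
\]
in $u+W_0^{1,p}(B)$.
\end{lemma}

\begin{proof}
Almost everywhere, $\beta Z+\nabla_zE_p(\nabla u)$ is a subgradient of $E$ at $\nabla u$. Thus \eqref{weak} with $\phi=v-u$, extended by zero, gives $F(v)\ge F(u)$. Uniqueness follows from strict convexity.
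\end{proof}

\section{The approximation scheme}\label{S:approx}

\subsection{Regularized problems}

Let $s\coloneqq\max\{p,2\}$. For $0<\epsilon\le1$ we set
\[
E^\epsilon(z)\coloneqq\beta\sqrt{\epsilon^2+|z|^2}+E_p^\epsilon(z)+\frac\epsilon2|z|^2 .
\]
By \eqref{H3}, $E\le E^\epsilon$ and $E^\epsilon\to E$ pointwise as $\epsilon\to0$. The convergence is locally uniform, as is always the case for finite convex functions on $\R^n$ with a finite pointwise limit \cite[Theorem 10.8]{R}.

The Hessian of $\sqrt{\epsilon^2+|z|^2}$ lies between $0$ and $(\epsilon^2+|z|^2)^{-1/2}I$. For $|z|\ge1$ we have $|z|^{-1}\le|z|^{p-2}$ and $|z|^2\le\epsilon^2+|z|^2\le2|z|^2$. Therefore \eqref{H2} yields
\begin{align}
\epsilon I&\le\nabla_z^2E^\epsilon(z)\le C_\epsilon(1+|z|)^{s-2}I&&\text{for all }z,\label{qual}\\
C^{-1}\left(|z|^{p-2}+\epsilon\right)I&\le\nabla_z^2E^\epsilon(z)\le C\left(|z|^{p-2}+\epsilon\right)I&&\text{for }|z|\ge1.\label{quant}
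\end{align}
The constant $C_\epsilon$ depends on $\epsilon$, whereas $C$ does not.

Let $g\in L^\infty(B)$ and $\psi\in C_c^\infty(\R^n)$. Since $E^\epsilon(z)\ge c_1|z|^p+\epsilon|z|^2/2$, the direct method provides a unique minimizer $v$ of
\[
\int_B\left(E^\epsilon(\nabla v)-gv\right)dx\quad\text{in }\psi+W_0^{1,s}(B).
\]
We call $v$ the \emph{approximate solution with data} $(\epsilon,g,\psi)$. In view of the upper bound in \eqref{qual}, it satisfies
\begin{equation}\label{EL}
\int_B\langle\nabla_zE^\epsilon(\nabla v)\mid\nabla\phi\rangle\,dx=\int_Bg\phi\,dx\quad\text{for all }\phi\in W_0^{1,s}(B).
\end{equation}
The next lemma, proved in the Appendix, is purely qualitative.

\begin{lemma}\label{L:reg}
The approximate solution $v$ belongs to $W^{1,\infty}(B)\cap W^{2,2}_{\mathrm{loc}}(B)$. For every unit vector $e$ and every $\phi\in W^{1,2}(B)$ with compact support in $B$,
\begin{equation}\label{diff}
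\int_B\langle\nabla_z^2E^\epsilon(\nabla v)\nabla\partial_ev+ge\mid\nabla\phi\rangle\,dx=0.
\end{equation}
\end{lemma}

\subsection{The a priori estimate and the proof of Theorem \ref{T:main}}

The following estimate is proved in Section \ref{S:paraboloid}. Its constant is independent of $\epsilon$, $g$ and $\psi$.

\begin{proposition}\label{P:apriori}
The approximate solution $v$ with data $(\epsilon,g,\psi)$ satisfies
\begin{equation}\label{apriori}
\esssup_{x\in B}\,(1-|x|)^{n/p}|\nabla v(x)|\le C\left(1+\|g\|_{L^q(B)}^{1/(p-1)}+\|\nabla v\|_{L^p(B)}\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $x_*$ be the center of $B_R$. Replacing $u$ and $f$ by $R^{-1}u(x_*+Rx)$ and $Rf(x_*+Rx)$ preserves the equation and reduces \eqref{main} to the case $B_R=B$.

Let $f_j\coloneqq\max\{-j,\min\{f,j\}\}$, so that $|f_j|\le|f|$ and $f_j\to f$ in $L^n(B)$. Take $\psi_j\in C_c^\infty(\R^n)$ with $\psi_j\to u$ in $W^{1,p}(B)$. Each $\nabla\psi_j$ is bounded, so we can choose $\epsilon_j\in(0,1]$ with
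\[
\int_BE^{\epsilon_j}(\nabla\psi_j)\,dx\le\int_BE(\nabla\psi_j)\,dx+\frac1j=\int_BE(\nabla u)\,dx+o(1).
\]
Let $v_j$ be the approximate solution with data $(\epsilon_j,f_j,\psi_j)$. Comparing it with the competitor $\psi_j$ and using $E\le E^{\epsilon_j}$, we find
\begin{equation}\label{energy}
c_1\|\nabla v_j\|_{L^p(B)}^p\le\int_BE(\nabla v_j)\,dx\le\int_BE(\nabla u)\,dx+\int_Bf_j(v_j-\psi_j)\,dx+o(1).
\end{equation}
By the embedding $W_0^{1,p}(B)\hookrightarrow L^{n/(n-1)}(B)$, the last integral is at most
\[
C\|f\|_{L^n(B)}\|\nabla(v_j-\psi_j)\|_{L^p(B)}.
\]
As $p>1$, it follows that $v_j-\psi_j$ is bounded in $W_0^{1,p}(B)$. Along a subsequence, $v_j$ converges weakly in $W^{1,p}(B)$ to some $v\in u+W_0^{1,p}(B)$, and the last integral in \eqref{energy} tends to $\int_Bf(v-u)\,dx$. Lower semicontinuity gives $F(v)\le F(u)$, so $v=u$ by Lemma \ref{L:min}. That integral therefore tends to zero, and \eqref{energy} and \eqref{growth} give
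\[
\limsup_{j\to\infty}\|\nabla v_j\|_{L^p(B)}\le C\left(1+\|\nabla u\|_{L^p(B)}\right).
\]
Hence, by Proposition \ref{P:apriori}, for all large $j$ we have
\[
|\nabla v_j|\le C(1-\theta)^{-n/p}\left(1+\|f\|_{L^q(B)}^{1/(p-1)}+\|\nabla u\|_{L^p(B)}\right)\quad\text{a.e.\ in }B_\theta .
\]
The vector fields obeying this bound form a closed convex subset of $L^p(B,\R^n)$. This subset is weakly closed, so it contains $\nabla u$.
\end{proof}

\section{The local a priori Lipschitz bound}\label{S:apriori}

\subsection{Preliminaries: the weak maximum principle}

\begin{lemma}\label{L:max}
Let $D\subset\R^n$ be open and bounded, let $0\le w\in W_0^{1,2}(D)$, and put $S\coloneqq\{w>0\}$. Suppose that $0\le G\in L^q(S)$, where $2\le n<q\le\infty$, and that
\begin{equation}\label{level}
\int_{\{w>k\}}|\nabla w|^2\,dx\le\int_{\{w>k\}}G|\nabla w|\,dx\quad\text{for all }k\ge0.
\end{equation}
Then $\|w\|_{L^\infty(D)}\le C(n,q)\,|S|^{1/n-1/q}\,\|G\|_{L^q(S)}$.
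\end{lemma}

\begin{proof}
Put $S_k\coloneqq\{w>k\}$, $\gamma\coloneqq1/n-1/q>0$ and
\[
y(k)\coloneqq\int_D(w-k)_+\,dx=\int_k^\infty|S_t|\,dt.
\]
From \eqref{level} we get $\|\nabla w\|_{L^2(S_k)}\le\|G\|_{L^2(S_k)}$. The Sobolev inequality in $W_0^{1,1}(D)$ then gives
\begin{equation}\label{sob}
\|(w-k)_+\|_{L^{n/(n-1)}(D)}\le C(n)\int_{S_k}|\nabla w|\,dx\le C(n)|S_k|^{1/2}\|G\|_{L^2(S_k)}.
\end{equation}
Applying H\"older's inequality on both sides, we obtain
\[
y(k)\le N|S_k|^{1+\gamma},\qquad N\coloneqq C(n)\|G\|_{L^q(S)}.
\]
We may assume $N>0$. The function $y$ is Lipschitz, $y'(k)=-|S_k|$ a.e., and $y(k)>0$ for $0\le k<\esssup w$. Almost everywhere on this interval, therefore,
\[
-\left(y^{\frac\gamma{1+\gamma}}\right)'=\frac\gamma{1+\gamma}\,y^{-\frac1{1+\gamma}}|S_k|\ge\frac\gamma{1+\gamma}\,N^{-\frac1{1+\gamma}}.
\]
Integration yields
\[
\esssup w\le\frac{1+\gamma}\gamma\,N^{\frac1{1+\gamma}}\,y(0)^{\frac\gamma{1+\gamma}}\le\frac{1+\gamma}\gamma\,N|S|^\gamma.\qedhere
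\]
\end{proof}

\subsection{Subtracting a paraboloid}\label{S:paraboloid}

\begin{proof}[Proof of Proposition \ref{P:apriori}]
Let $M$ be the left-hand side of \eqref{apriori}. It is finite by Lemma \ref{L:reg}, and we may assume $M\ge4$.

\underline{Step 1}. We choose the ball and the function $w$. Take a Lebesgue point $x_0\in B$ of $\nabla v$ with $(1-|x_0|)^{n/p}|\nabla v(x_0)|\ge M/2$, and set
\[
m\coloneqq|\nabla v(x_0)|,\qquad e\coloneqq\frac{\nabla v(x_0)}m,\qquad r\coloneqq\frac{1-|x_0|}2,\qquad L\coloneqq2^{1+n/p}.
\]
Then
\begin{equation}\label{Mm}
M\le Lr^{n/p}m\le2m,
\end{equation}
and in particular $m\ge2$. In the ball $D\coloneqq B_r(x_0)\Subset B$ we have $1-|x|\ge r$, so $|\nabla v|\le Mr^{-n/p}\le Lm$ a.e.\ in $D$. Define on $D$
\[
P(x)\coloneqq\frac m2+Lm\,\frac{|x-x_0|^2}{r^2},\qquad w\coloneqq(\partial_ev-P)_+,\qquad S\coloneqq\{w>0\}.
\]
Since $P>Lm$ near $\partial D$, the function $w\in W^{1,2}(D)$ has compact support in $D$. The averages of $\partial_ev-P$ over $B_\rho(x_0)$ tend to $m/2$ as $\rho\to0$, so $\|w\|_{L^\infty(D)}\ge m/2$. Finally,
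\begin{equation}\label{onS}
1\le\frac m2\le|\nabla v|\le Lm\quad\text{a.e.\ in }S.
\end{equation}

\underline{Step 2}. We apply the maximum principle. Write $A\coloneqq\nabla_z^2E^\epsilon(\nabla v)$ and $\mu\coloneqq m^{p-2}+\epsilon$. By \eqref{quant} and \eqref{onS},
\[
C^{-1}\mu I\le A\le C\mu I\quad\text{a.e.\ in }S.
\]
For $k\ge0$, test \eqref{diff} with $(w-k)_+$, extended by zero. Since $\nabla\partial_ev=\nabla w+\nabla P$ a.e.\ in $S$, we get
\[
\int_{\{w>k\}}\langle A\nabla w\mid\nabla w\rangle\,dx=-\int_{\{w>k\}}\langle A\nabla P+ge\mid\nabla w\rangle\,dx.
\]
We divide by $\mu\ge m^{p-2}$ and use $|\nabla P|\le2Lm/r$. This shows that \eqref{level} holds with $G=C\left(m/r+m^{2-p}|g|\right)$. As $|S|\le|B|$, Lemma \ref{L:max} gives
\begin{equation}\label{key}
\frac m2\le\|w\|_{L^\infty(D)}\le C\left(\frac mr\,|S|^{1/n}+m^{2-p}\|g\|_{L^q(B)}\right).
\end{equation}
By \eqref{onS}, Chebyshev's inequality and \eqref{Mm},
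\[
|S|\le\left(\frac{2\|\nabla v\|_{L^p(B)}}m\right)^p\le r^n\left(\frac{2L\|\nabla v\|_{L^p(B)}}M\right)^p.
\]
Dividing \eqref{key} by $m$ and using $m\ge M/2$, we arrive at
\[
1\le C\left(\frac{\|\nabla v\|_{L^p(B)}}M\right)^{p/n}+C\,\frac{\|g\|_{L^q(B)}}{M^{p-1}}.
\]
One of the two terms on the right is at least $1/2$, and either case gives \eqref{apriori}.
\end{proof}

\begin{remark}
For $n\ge3$, the argument also gives, for equation \eqref{general}, the Lorentz endpoint known from \cite{BM}. That is, $R^{1-n/q}\|f\|_{L^q(B_R)}$ may be replaced in \eqref{main} by
\[
\|f\|_{L(n,1)(B_R)}\coloneqq\int_0^{|B_R|}t^{1/n-1}f^*(t)\,dt,
\]
where $f^*$ is the decreasing rearrangement of $|f|$ on $B_R$. Only the end of the proof of Lemma \ref{L:max} changes. Put $t_i\coloneqq2^{-i}|S|$. Since $|\{w>w^*(t_i)\}|\le t_i\le|\{w\ge w^*(t_i)\}|$, inequality \eqref{sob} with $k=w^*(t_i)$ implies
\[
w^*(t_{i+1})-w^*(t_i)\le C(n)\,t_i^{\frac1n-\frac12}\|G^*\|_{L^2(0,t_i)}\le C(n)\,t_i^{\frac1n-\frac12}\sum_{j>i}t_j^{1/2}G^*(t_j).
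\]
We sum over $i\ge0$, using $w^*(t_0)=0$ and $1/n<1/2$, and obtain
\[
\|w\|_{L^\infty(D)}\le C(n)\sum_{j\ge1}t_j^{1/n}G^*(t_j)\le C(n)\int_0^{|S|}t^{1/n-1}G^*(t)\,dt.
\]
Thus \eqref{key} holds with $\|g\|_{L(n,1)(B)}$ in place of $\|g\|_{L^q(B)}$. This quantity is invariant under the rescaling of Section \ref{S:approx}, and the limit taken there uses only $f\in L^n(B)$ and $|f_j|\le|f|$.
\end{remark}

\appendix
\section{An elementary proof of Lemma \ref{L:reg}}

The bounds in this appendix may depend on $\epsilon$, $g$ and $\psi$. Of the results above, only Lemma \ref{L:max} is used.

\begin{proof}[Proof of Lemma \ref{L:reg}]
\underline{Step 1}. We control $v$ near $\partial B$. Let $b\coloneqq\psi+K(1-|x|^2)$. For large $K$ we have $\nabla^2b\le-KI$ and, by \eqref{qual},
\[
-\divx\nabla_zE^\epsilon(\nabla b)=-\tr\left(\nabla_z^2E^\epsilon(\nabla b)\nabla^2b\right)\ge n\epsilon K\ge\|g\|_{L^\infty(B)}.
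\]
Testing this inequality and \eqref{EL} with $(v-b)_+\in W_0^{1,s}(B)$, we get
\[
\epsilon\int_B|\nabla(v-b)_+|^2\,dx\le\int_B\langle\nabla_zE^\epsilon(\nabla v)-\nabla_zE^\epsilon(\nabla b)\mid\nabla(v-b)_+\rangle\,dx\le0.
\]
Hence $v\le b$ in $B$, and in the same way $v\ge\psi-K(1-|x|^2)$. Extend $v$ by $\psi$ and $g$ by zero outside $B$. Then $v\in W^{1,s}(\R^n)$ and
\begin{equation}\label{barrier}
|v-\psi|\le2K(1-|x|)_+\quad\text{a.e.\ in }\R^n.
\end{equation}

\underline{Step 2}. We show that $\nabla v$ is bounded. For a unit vector $e$ and $0<h<1$, let $D_h\coloneqq B\cap(B-he)$ and
\begin{gather*}
v_h(x)\coloneqq\frac{v(x+he)-v(x)}h,\qquad g_h(x)\coloneqq\int_0^1g(x+the)\,dt,\\
A_h(x)\coloneqq\int_0^1\nabla_z^2E^\epsilon\big((1-t)\nabla v(x)+t\nabla v(x+he)\big)\,dt\ge\epsilon I.
\end{gather*}
The difference quotients of $\nabla_zE^\epsilon(\nabla v)$ and of $g$ are $A_h\nabla v_h$ and $\partial_eg_h$. Subtracting \eqref{EL} from its translate therefore gives
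\begin{equation}\label{dq}
\int_{D_h}\langle A_h\nabla v_h+g_he\mid\nabla\phi\rangle\,dx=0\quad\text{for all }\phi\in W_0^{1,s}(D_h).
\end{equation}
If $x\notin D_h$, then one of the points $x$ and $x+he$ lies outside $B$. So \eqref{barrier} shows that $|v_h|\le K'\coloneqq2K+\|\nabla\psi\|_{L^\infty(\R^n)}$ a.e.\ outside $D_h$. The function $w\coloneqq(v_h-K')_+\in W^{1,s}(\R^n)$ thus vanishes a.e.\ outside the convex set $D_h$, and hence belongs to $W_0^{1,s}(D_h)$.

Testing \eqref{dq} with $(w-k)_+$ gives \eqref{level} with $G=\|g\|_{L^\infty(B)}/\epsilon$. By Lemma \ref{L:max},
\[
v_h\le K'+C(n)\|g\|_{L^\infty(B)}/\epsilon\quad\text{a.e.\ in }\R^n.
\]
Since $h$ and $e$ are arbitrary, $v\in W^{1,\infty}(\R^n)$.

\underline{Step 3}. We differentiate the equation. By Step 2, the functions $v_h$, $A_h$ and $g_h$ are bounded uniformly in $h$. Let $0\le\eta\in C_c^\infty(B)$. For small $h$, testing \eqref{dq} with $\eta^2v_h$ gives
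\[
\epsilon\int_B\eta^2|\nabla v_h|^2\,dx\le C'\int_B\left(\eta|\nabla v_h|+1\right)dx
\]
with $C'$ independent of $h$. Thus $\eta\nabla v_h$ stays bounded in $L^2(B)$ as $h\to0$, and $v\in W^{2,2}_{\mathrm{loc}}(B)$. As $\nabla v$ is bounded, the chain rule applies to $\nabla_zE^\epsilon(\nabla v)$. Testing \eqref{EL} with $\partial_e\phi$ and integrating by parts, we obtain \eqref{diff} for $\phi\in C_c^\infty(B)$. The general case follows by density.
\end{proof}

\end{document}
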